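\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ge}{\epsilon}
\newcommand{\df}{\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\mean}{mean}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Finiteness of the stress for arbitrary arrangements of inclusions with thin membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A biological cell consists of a core and a thin membrane whose conductivity differs greatly from that of the surrounding matrix. Fukushima, Ji, Kang and Li asked whether the stress between such inclusions stays finite as they approach each other. We consider the core-shell structure itself, in every dimension $d\ge2$, for any number of smooth inclusions, with no assumption of convexity, symmetry or nondegenerate contact. If the principal curvatures are at most $1/R$, we prove that the stress is bounded independently of the distances and of the membrane thickness $t$, provided that the membrane conductivity stays inside the range $dt/(2R)<k_s<R/((d-1)t)$ by a fixed factor. Both ends of the range are sharp. Corresponding results follow for both types of imperfect bonding. We also prove that, for interfaces with capacitance, all derivatives of the potential are bounded at each finite time, whatever the distances and the interface resistance are.
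\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the stress, that is, the gradient of the potential, in a composite whose inclusions are wrapped in thin membranes and may come arbitrarily close to each other. Fukushima, Ji, Kang and Li \cite{FJKL} asked whether membranes keep the stress finite. They replaced the membrane by an imperfect bonding condition and obtained a positive answer for two equal disks under a particular loading. They left two problems open: general geometry in two and three dimensions, and the core-shell structure itself. We treat the two together, and find the sharp range of membrane conductivities for which a curvature bound guarantees finite stress.

We begin with the setting. Fix finitely many bounded domains in $\Rbb^d$ ($d\ge2$) with connected $C^\infty$ boundaries, called the reference shapes. A \emph{configuration} is a finite family $D_1,\dots,D_N$ of congruent copies of reference shapes with disjoint closures. Nothing else is assumed about their positions. For instance, two boundaries may nearly touch along a curve or an open set. Put
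\[
D=\bigcup_jD_j,\qquad \Gamma=\p D,\qquad \Omega=\Rbb^d\setminus\overline D,\qquad \Nc_\rho=\{\operatorname{dist}(\cdot,D)<\rho\}.
\]
We write $\nu$ for the normal pointing out of $D$, $|_\pm$ for limits from outside and inside, and $\nabla_S,\Delta_S$ for the surface gradient and Laplacian. Let $\kappa>0$ be the maximum of the principal curvatures of the reference shapes, and $\Hc>0$ the maximum of their sum. For a ball of radius $R$ we have $\kappa=1/R$ and $\Hc=(d-1)/R$.

Each inclusion has a shell of thickness $t$ around a core, and the conductivity is
\[
\sigma=\begin{cases}1&\text{in }\Omega,\\ k_s&\text{in }D\cap\{\operatorname{dist}(\cdot,\Gamma)<t\},\\ k_c&\text{in }D\cap\{\operatorname{dist}(\cdot,\Gamma)>t\},\end{cases}
\]
where $k_s,k_c\in(0,\infty)$. Given an entire harmonic function $h$, the core-shell problem is
\begin{equation}\label{CS}\tag{CS}
\nabla\cdot(\sigma\nabla u)=0\ \text{ in }\Rbb^d,\qquad u-h=O(|x|^{1-d})\ \text{ as }|x|\to\infty .
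\end{equation}
The resistance across the shell and the conductance along it are
\[
\gamma=t/k_s\quad\text{and}\quad\alpha=tk_s,\qquad\text{so that }\gamma\alpha=t^2 .
\]
Let $t\to0$ and $k_c\to k$ with either $\gamma$ or $\alpha$ fixed. The limit is harmonic off $\Gamma$, has the same behavior at infinity, and satisfies the imperfect bonding condition of low or high conductivity type, respectively \cite{BM,BCF,PS}:
\begin{align}
&\p_\nu u|_+=k\p_\nu u|_-=\gamma^{-1}(u|_+-u|_-)&&\text{on }\Gamma,\label{LC}\tag{LC}\\
&u|_+=u|_-,\qquad k\p_\nu u|_--\p_\nu u|_+=\alpha\Delta_Su&&\text{on }\Gamma.\label{HC}\tag{HC}
\end{align}
For $k=\infty$ the middle expression in \eqref{LC} is omitted, $u$ is constant in each $D_j$, and $\int_{\p D_j}\p_\nu u|_+=0$.

Let us recall what is known. If $\sigma$ stays away from $0$ and $\infty$, the gradient is bounded regardless of the distances between interfaces, by the theorems of Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN}; see \cite{DX} for higher derivatives. These bounds depend on the contrast, which for a membrane is of order $1/t$. For perfectly bonded perfect conductors or insulators the gradient may blow up as the distance $\Ge$ tends to zero \cite{AKL,BLY,DLY}.

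After \cite{FJKL}, Dong, Yang and Zhu \cite{DYZ1} studied \eqref{LC} with $k=\infty$ for two relatively strictly convex inclusions. They proved that the gradient is bounded for small $\gamma$, and discovered that for two balls of radius $R$ it can blow up when $\gamma>R$. Thus the finiteness conjectured in \cite{FJKL} needs a restriction on the membrane. Dong, Li and Zhao \cite{DLZ} found the optimal dependence on small $\gamma$. The work closest to ours is \cite{DYZ2}, which allows finite $k$ and treats two inclusions whose gap is $\Ge+|x'|^2/R$ to leading order. For $d=2$ it identifies the threshold $\gamma=R$. For $d\ge3$ and general data it proves boundedness when $\gamma\le2R/d$, and leaves open whether this is the threshold. All of these results on imperfect bonding concern two inclusions with a nondegenerate contact and interfaces of zero thickness.

Our main result is the following.

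\begin{theo}\label{main}
Let $0<\theta<1$ and $K\ge1$. There are $t_0,C>0$, depending only on $\theta$, $K$ and the reference shapes, with the following property. Suppose that $0<t\le t_0$,
\begin{equation}\label{window}
\gamma\le\theta\,\frac{2}{d\kappa},\qquad \alpha\le\theta\,\frac1{\Hc},
\end{equation}
and
\begin{equation}\label{corecond}
k_c+\alpha\ge K^{-1},\qquad k_c^{-1}+\gamma\ge K^{-1}.
\end{equation}
Then, for every configuration, every bounded weak solution of $\nabla\cdot(\sigma\nabla u)=0$ in $\Nc_2$ satisfies
\begin{equation}\label{mainest}
\|\min\{\sigma,1\}\nabla u\|_{L^\infty(\Nc_1)}\le C\|u\|_{L^\infty(\Nc_2)}.
\end{equation}
\end{theo}

The constant is independent of the number of inclusions, of their distances, and of $t,k_s,k_c$. Condition \eqref{window} says that $k_s$ stays, by a fixed factor, inside the range
\[
\frac{d\kappa}{2}\,t<k_s<\frac1{\Hc\,t}.
\]
Condition \eqref{corecond} holds if $K^{-1}\le k_c\le K$. It only prevents an inclusion from degenerating to a perfectly bonded conductor or insulator. The factor $\min\{\sigma,1\}$ means that in a poorly conducting part it is the flux that is bounded, since the potential may drop by an amount of order one across such a shell.

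\begin{coro}\label{cor}
Fix $h$ and a ball $B_{R_*}$. In each of the following cases, $\|\nabla(u-h)\|_{L^\infty(\Omega)}$ is bounded uniformly over all configurations contained in $B_{R_*}$:
\begin{itemize}
\item[\rm(i)] $u$ solves \eqref{CS}, with any $t,k_s,k_c$ as in Theorem \ref{main};
\item[\rm(ii)] $u$ solves \eqref{LC}, with fixed $k\in(0,\infty]$ and $0<\gamma<2/(d\kappa)$;
\item[\rm(iii)] $u$ solves \eqref{HC}, with fixed $k\in[0,\infty)$ and $0<\alpha<1/\Hc$.
\end{itemize}
\end{coro}

The next theorem shows that neither constant in \eqref{window} can be improved, in any dimension. In particular, the value $2R/d$ in \cite{DYZ2} is the threshold.

\begin{theo}\label{sharp}
Let $D$ consist of the two balls of radius $R$ centered at $\pm(R+\Ge/2)e_d$. Consider \eqref{LC} with $k\in(0,\infty]$ and $\gamma>2R/d$, or \eqref{HC} with $k\in[0,\infty)$ and $\alpha>R/(d-1)$. There is a harmonic polynomial $h$, independent of $\Ge$, such that $\|\nabla(u-h)\|_{L^\infty(\Omega)}\to\infty$ as $\Ge\to0$. If $0<k<\infty$, the solutions $u_t$ of \eqref{CS} with $k_c=k$ and with $k_s=t/\gamma$ or $k_s=\alpha/t$, respectively, satisfy
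\[
\lim_{\Ge\to0}\,\liminf_{t\to0}\|\nabla(u_t-h)\|_{L^\infty(\Omega)}=\infty .
\]
\end{theo}

A cell membrane also stores charge. In the standard model (see \cite{AABG}), with the time $\tau$ scaled so that the capacitance is one, \eqref{LC} is replaced by
\begin{equation}\label{CM}\tag{CM}
\p_\nu u|_+=k\p_\nu u|_-=\p_\tau v+\gamma^{-1}v,\qquad v=u|_+-u|_-,\qquad v|_{\tau=0}=0 .
\end{equation}
For this model the stress is finite with no restriction on the resistance.

\begin{theo}\label{dyn}
Fix $h$, $B_{R_*}$, $k\in(0,\infty)$ and an integer $l\ge1$. There is $C$ such that, for all configurations in $B_{R_*}$, all $\gamma\in(0,\infty]$ and all $\tau\ge0$, the solution of \eqref{CM} satisfies
\[
\|\nabla^l(u(\cdot,\tau)-h)\|_{L^\infty(\Rbb^d\setminus\Gamma)}\le Ce^{C\tau}.
\]
\end{theo}

Theorem \ref{main} is proved in Section \ref{sec2}. The starting point is an energy inequality for higher derivatives in which the gaps do not appear. It combines a higher order form of Reilly's formula \cite{Reilly} in the matrix with tangential differentiation in the inclusions, as used for laminates in \cite{LN}. It shows that the solution is smooth on the scale $t+\sqrt\delta$, where $\delta$ is the local width of the gap; for $t=0$ this is the scale of \cite{DYZ1}. We then examine the point where the stress is largest, in the manner of Bernstein, and this yields the constants in \eqref{window}. A different Bernstein argument was used for insulators by Weinkove \cite{Wein}. Corollary \ref{cor} and Theorem \ref{sharp} are proved in Section \ref{sec3}, and Theorem \ref{dyn} in Section \ref{sec4}.

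\section{Proof of Theorem \ref{main}}\label{sec2}

We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on the reference shapes, $\theta$, $K$ and the order of differentiation, and $X\simeq Y$ if also $Y\lesssim X$. Put $M=\|u\|_{L^\infty(\Nc_2)}$. For a fixed configuration $u$ is smooth up to each interface from either side, so all quantities below are finite.

\subsection{An energy inequality independent of the gaps}

In this subsection the constants do not depend on $\theta$, $K$, $t$, $k_s$ or $k_c$.

The inclusions have interior tangent balls of a fixed radius $R_0$. If $x,x^*\in\Gamma$ lie on different inclusions, these balls are disjoint. Hence $R_0|\nu(x)-\nu(x^*)|\ge2R_0-|x-x^*|$, and
\begin{equation}\label{normals}
|\nu(x)+\nu(x^*)|^2\le4|x-x^*|/R_0 .
\end{equation}
Three unit vectors cannot be pairwise nearly opposite. So, for a small fixed $a\in(0,1/4)$, every ball $B_{2a}(x_0)$ with $x_0\in\Gamma$ meets at most two inclusions.

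Near $x_0\in\p D_j$ we use coordinates $(y,s)$ in $D_j$. Here $s$ is the distance to $\p D_j$, and $y\in\Rbb^{d-1}$ is the projection of the nearest boundary point to the tangent plane at $x_0$. For small $a$ they are defined for $|y|,s<10a$ and distort distances by a factor of at most $2$. The metric is $G(y,s)+\df s^2$, and we put $J=\sqrt{\det G}$. In these coordinates $\p$ denotes derivatives in $y$, $\nabla=(\p,\p_s)$, and $q=\sigma\p_su$. With $A=J\operatorname{diag}(G^{-1},1)$, the equation reads
\begin{equation}\label{eq}
\nabla\cdot(\sigma A\nabla u)=0,\qquad\text{that is,}\qquad \p_sq=-\sigma\Delta_Gu-q\,\p_s\log J .
\end{equation}
Note that $\sigma$ depends only on $s$, and that $\p^\beta u$ and $\p^\beta q$ are continuous across $s=t$.

Fix $x_0\in\Gamma$ and $0<r\le a$. On each inclusion meeting $B_r=B_r(x_0)$ we use the coordinates centered at its boundary point nearest to $x_0$. Its part in $B_r$ lies in $\{|y|<4r,\ s<r\}$. Define
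\[
e_m=\sum_{l=1}^{m+1}|\nabla^lu|^2\ \text{ in }\Omega,\qquad e_m=\sigma\sum_{|\beta|\le m}|\nabla\p^\beta u|^2\ \text{ in }D .
\]
In $\Omega$ the derivatives are Cartesian, and on $\Gamma$ we let $e_m$ be the limit from $\Omega$. By \eqref{eq} we have in $D$, for $1\le l\le m$,
\begin{equation}\label{pointwise}
\sigma|\p^lu|^2+\sigma^{-1}|\p^{l-1}q|^2\lesssim e_{m-1},\qquad \sigma|\p_s\p^lu|^2+\sigma^{-1}|\p_s\p^{l-1}q|^2\lesssim e_m .
\end{equation}

For use in Section \ref{sec4} we allow $f_\pm=u|_\pm$ to differ in this subsection. The flux $g=\p_\nu u|_+=\sigma\p_\nu u|_-$ is always continuous. Since $u$ is harmonic in $\Omega$, its derivatives on $\Gamma$ are determined by $f_+$ and $g$, and
\begin{equation}\label{cauchy}
e_{m-1}\simeq\sum_{l=1}^m\big(|\p^lf_+|^2+|\p^{l-1}g|^2\big)\quad\text{on }\Gamma .
\end{equation}

Take $\zeta\in C_c^\infty(B_r)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{r/2}$ and $|\nabla\zeta|\lesssim1/r$. With all integrals restricted to $B_r$, set
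\[
E_m^+=r^{2m}\!\int_\Omega\zeta^{2m}e_m,\qquad E_m^-=r^{2m}\!\int_D\zeta^{2m}e_m,\qquad T_m=r^{2m}\!\int_\Gamma\zeta^{2m}e_{m-1},
\]
$E_m=E_m^++E_m^-$ and $T_0=0$. We also put
\begin{align*}
Q_m(f,g)&=r^{2m}\int_\Gamma\zeta^{2m}G^{II'}\p^If\,\p^{I'}g,\\
R_m(f)&=r^{2m-1}\int_\Gamma\zeta^{2m-1}|\p^mf|\sum_{l<m}|\p^lg| .
\end{align*}
Here we sum over $m$-tuples $I,I'$ of indices, and $G^{II'}=G^{i_1i_1'}\cdots G^{i_mi_m'}$ is evaluated at $s=0$.

\begin{lemm}\label{garding}
For each $m\ge1$ there is $c>0$ such that
\begin{align}
cE_m^++Q_m(f_+,g)&\lesssim E_{m-1}^++T_{m-1}+T_m+R_m(f_+),\label{out}\\
cE_m^--Q_m(f_-,g)&\lesssim E_{m-1}^- .\label{in}
\end{align}
If $f_+=f_-$, then
\begin{equation}\label{key}
E_m\lesssim E_{m-1}+T_{m-1}+T_m .
\end{equation}
\end{lemm}

\begin{proof}
The components of $\nabla^mu$ are harmonic in $\Omega$, so Green's formula gives
\[
r^{2m}\!\int_\Omega\zeta^{2m}|\nabla^{m+1}u|^2+r^{2m}\!\int_\Gamma\zeta^{2m}\nabla^mu\cdot\p_\nu\nabla^mu\lesssim(E_m^+E_{m-1}^+)^{1/2}.
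\]
Thus \eqref{out} follows if we show that the boundary term equals
\begin{equation}\label{bterm}
2^mQ_m(f_+,g)+O\big(T_{m-1}+T_m+R_m(f_+)\big).
\end{equation}

Write $f=f_+$, and say that $\p^lf$ and $\p^{l-1}g$ have weight $l\ge1$. In an orthonormal frame containing $\nu$, consider a component of $\nabla^lu$ with $j$ normal indices. By harmonicity it equals a component of
\[
\nabla_S^{l-j}(-\Delta_S)^{j/2}f\quad(j\text{ even}),\qquad \nabla_S^{l-j}(-\Delta_S)^{(j-1)/2}g\quad(j\text{ odd}),
\]
plus terms of lower weight with smooth coefficients. Insert this in $\nabla^mu\cdot\p_\nu\nabla^mu$. A product of two terms of weight at most $m$ contributes $O(T_m)$. A product of a term of weight at most $m-1$ and a term of weight $m+1$ contributes $O(T_{m-1}+T_m)$, after one integration by parts on $\Gamma$.

The remaining products have the form $\p^mf\,\p^mg$ for even $j$, and $\p^{m+1}f\,\p^{m-1}g$ for odd $j$. Moving one derivative from one factor to the other converts either form into the other. It changes the sign and causes an error $O(R_m(f))$. Two such moves exchange a derivative of $f$ with a derivative of $g$. Hence, up to this error, the integral of $\zeta^{2m}b_{II'}\p^If\,\p^{I'}g$ depends only on the polynomial $b_{II'}\xi^I\xi^{I'}$. The components with $j$ normal indices give the polynomial $\binom mj|\xi|_G^{2m}$; for odd $j$, the sign from the extra factor $-\Delta_S$ is cancelled by one move. The polynomial of $Q_m$ is $|\xi|_G^{2m}$. Summing over $j$ proves \eqref{bterm}.

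Next we integrate $\p_s(\zeta^{2m-1}|\p^mu||\p^lq|)$, $l<m$, over $D\cap B_r$. By \eqref{pointwise} the powers of $\sigma$ cancel, and
\begin{equation}\label{Rm}
R_m(f_-)\lesssim(E_m^-E_{m-1}^-)^{1/2}+E_{m-1}^- .
\end{equation}
Apply $\p^{I'}$ to the first equation in \eqref{eq}, test with $\psi^{I'}=r^{2m}\zeta^{2m}G^{II'}\p^Iu$, and sum over $I'$:
\[
\iint\sigma\,\p^{I'}(A\nabla u)\cdot\nabla\psi^{I'}\,\df y\,\df s=\int_{s=0}\p^{I'}(Jg)\,\psi^{I'}\,\df y .
\]
The right side is $Q_m(f_-,g)+O(R_m(f_-))$. Since $A$ and $(G^{II'})$ are positive definite, the left side is at least $cE_m^--CE_{m-1}^-$. With \eqref{Rm} this gives \eqref{in}. If $f_+=f_-$, we add \eqref{out} and \eqref{in} and use \eqref{Rm} again to obtain \eqref{key}.
\end{proof}

\subsection{Membranes with small bonding parameters}

\begin{prop}\label{middle}
There is $\gamma_0>0$ such that \eqref{mainest} holds whenever $\gamma,\alpha\le\gamma_0$, $t$ is sufficiently small, and \eqref{corecond} is satisfied.
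\end{prop}

\begin{proof}
Take $\gamma_0\le1/(2K)$, so that $1/(2K)\le k_c\le2K$. Let $r=a$ and $2t\le\ell\le a/8$. Both integrals $\int_0^\ell\sigma^{\pm1}\df s$ lie between $\ell/(4K)$ and $\gamma_0+2K\ell$. For any positive weight $\omega$, comparison of $F$ with its $\omega$-mean gives
\begin{equation}\label{oned}
\sup_{[0,\ell]}F^2\le2\Big(\int_0^\ell\omega^{-1}\Big)\int_0^\ell\omega|F'|^2+2\Big(\int_0^\ell\omega\Big)^{-1}\int_0^\ell\omega F^2 .
\end{equation}
We apply this to $F=\zeta^m\p^lu$ with $\omega=\sigma$, and to $F=\zeta^m\p^{l-1}q$ with $\omega=\sigma^{-1}$. By \eqref{pointwise} and \eqref{cauchy},
\[
T_m\le C_m(\gamma_0+2K\ell)E_m+C_{m,K,\ell}E_{m-1},
\]
where $C_m$ depends only on $m$ and the shapes. Fix $\gamma_0$ and $\ell$ so small that the first term can be absorbed in \eqref{key} for all $m\le d$.

Caccioppoli's inequality gives $E_0\lesssim M^2\int_{B_{2a}}\sigma\lesssim M^2$. By induction, $E_m+T_m\lesssim M^2$ for $m\le d$. Then \eqref{oned} bounds $\p u(\cdot,s)$ and $q(\cdot,s)$ in $H^{d-1}(\{|y|<a/8\})$, hence in $L^\infty$, by $CM$ for every $s\le\ell$. At depth greater than $\ell$, and on $\p\Nc_1$, interior estimates for harmonic functions apply. In $\Omega\cap\Nc_1$ we use the maximum principle for $|\nabla u|$.
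\end{proof}

Two cases remain. In view of $\gamma\alpha=t^2$, \eqref{window} and \eqref{corecond}, for small $t$ they are
\[
\text{(L)}\quad\gamma\simeq1,\ \ \alpha\simeq t^2,\ \ k_c\gtrsim1;\qquad\qquad\text{(H)}\quad\alpha\simeq1,\ \ \gamma\simeq t^2,\ \ k_c\lesssim1 .
\]
In the rest of this section we assume one of them, write $f=u|_\Gamma$, and normalize $u$ so that
\begin{equation}\label{norm}
M\le1,\qquad \max_\Gamma\big|\nabla u|_+\big|\le1 .
\end{equation}
By the maximum principle, $|\nabla u|\lesssim1$ in $\Omega\cap\Nc_1$.

\subsection{Decomposition of the solution in one inclusion}

Fix $D_j$ and coordinates centered at a point of $\p D_j$. For a function $w$ on $D_j$ put
\[
\Ec(w)=\int_{D_j}\sigma|\nabla w|^2,\qquad N_l(w;y)^2=\sum_{|\beta|\le l}\int_0^a\sigma|\nabla\p^\beta w(y,s)|^2\,\df s .
\]
Let $\nabla\cdot(\sigma\nabla w)=0$ in $D_j$ and $\rho\le a$. If $w$ or its flux vanishes on $\{s=0,\ |y|<2\rho\}$, then
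\begin{equation}\label{tang}
N_l(w;y)^2\lesssim\rho^{1-d-2l}\,\Ec(w)\qquad\text{for }|y|\le\rho .
\end{equation}
Indeed, apply $\p^\beta$ to \eqref{eq} and test with $\p^\beta w$ times the square of a cutoff function. There is no boundary term, so each derivative in $y$ costs a factor $C/\rho$ in the $\sigma$-weighted norm of the gradient. Sobolev's inequality in $y$ then gives \eqref{tang}. Without any boundary condition, the same proof gives \eqref{tang} with $\int_0^a$ replaced by $\int_{c\rho}^a$, for any fixed $c>0$.

\begin{lemm}\label{decomp}
Let $t\le r\le a/4$ and $\rho_i=2^{i+2}r$, and define $n$ by $a<\rho_n\le2a$. Up to a constant, $u=w_0+\dots+w_n$ in $D_j$, where the $w_i$ are solutions with $\Ec(w_i)\lesssim\rho_i^{d+1}$, and
\begin{equation}\label{pieces}
N_l(w_i;y)\lesssim\rho_i^{1-l}\qquad(l\ge0)
\end{equation}
for $i\ge1$ and $|y|\le\rho_i/2$.
\end{lemm}

\begin{proof}
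For $i<n$ we construct a solution $u_i$ in $D_j$ with $\Ec(u_i)\lesssim\rho^{d+1}$, where $\rho=\rho_i$. Let $\chi(y)$ be a cutoff function equal to $1$ for $|y|\le2\rho$ and to $0$ for $|y|\ge3\rho$.

In case (L), let $u_i$ have the boundary values $F=\chi(f-f(0))$. By \eqref{norm}, $|F|\lesssim\rho$ and $|\p F|\lesssim1$. Comparison with $F(y)(1-s/t)_+$ gives
\[
\Ec(u_i)\lesssim\rho^{d-1}(\rho^2/\gamma+\alpha)\lesssim\rho^{d+1}.
\]

In case (H), let $u_i$ have the flux $F$ obtained by adding to $\chi g$ a bounded bump function in $3\rho<|y|<4\rho$, so that $\int F=0$. Let $\bar u_i(y)$ be the mean of $u_i(y,\cdot)$ over $(0,t)$, and $c$ the mean of $\bar u_i$ over $|y|<4\rho$. In $L^2(\{|y|<4\rho\})$ we have
\[
\|u_i(\cdot,0)-\bar u_i\|^2\lesssim\gamma\,\Ec(u_i),\qquad\|\bar u_i-c\|^2\lesssim\rho^2\Ec(u_i)/\alpha .
\]
Since $\gamma\lesssim\rho^2$, we get $\Ec(u_i)=\int F(u_i-c)\lesssim\rho^{(d+1)/2}\Ec(u_i)^{1/2}$, as required.

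Finally let $u_n=u-f(0)$, for which $\Ec(u_n)=\int_{\p D_j}fg\lesssim1$. Put $w_0=u_0$ and $w_i=u_i-u_{i-1}$. For $i\ge1$, either $w_i$ or its flux vanishes on $\{s=0,\ |y|<\rho_i\}$, so \eqref{tang} applies.
\end{proof}

\subsection{Regularity on the scale of the gap}

For $x_0\in\Gamma$, let $\delta$ be the minimum of a small constant $\delta_0$ and the distance from $x_0$ to the other inclusions. Put
\[
r=r(x_0)=\max\{t,\,c_0\delta^{1/2}\}.
\]
Choose Cartesian coordinates $(x',x_d)$ with $x_0=0$ and $\nu(x_0)=e_d$. If $\delta<\delta_0$, then by \eqref{normals} the matrix near $0$ is the region $\varphi_1(x')<x_d<\varphi_2(x')$ between two uniformly smooth graphs. The gap $b=\varphi_2-\varphi_1$ satisfies
\[
\delta\le b(0)\le2\delta,\qquad|\nabla b(0)|\lesssim\delta^{1/2},\qquad b(x')=b(0)+O(\delta^{1/2}|x'|+|x'|^2).
\]
Fix $c_0$ so small that $b>c_0^2\delta$ for $|x'|\le c_0\delta^{1/2}$, and that $2c_0\delta_0^{1/2}<\delta_0$. If $\delta=\delta_0$, then $r$ is a fixed constant for small $t$, and $B_{2r}$ meets only one inclusion. In all cases we have:
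\begin{itemize}
\item[(G1)] $|\Omega\cap B_r|\lesssim r^{d+1}$, and $|\nu_i|\lesssim r$ on $\Gamma\cap B_r$ for $i<d$.
\item[(G2)] Either $r=t$, or every point of $\Gamma\cap B_r$ is an end point of a vertical segment of length $r^2$ in $\Omega$.
\end{itemize}

\begin{prop}\label{local}
For $r=r(x_0)$ and all $l\ge1$,
\begin{equation}\label{smooth}
|\nabla^lu|\lesssim r^{1-l}\quad\text{in }\overline\Omega\cap B_{r/4}(x_0).
\end{equation}
Moreover, for the decomposition centered at $x_0$ with this $r$, \eqref{pieces} also holds for $i=0$ at $y=0$.
\end{prop}

\begin{proof}
Let $U=r^{d+1}$ and $T_m'=r^{2m}\int_\Gamma\zeta^{2m-1}e_{m-1}\ge T_m$. By \eqref{norm} and (G1), $T_1'+E_0^+\lesssim U$. We claim that
\begin{equation}\label{trace}
T_m'\lesssim(E_mE_{m-1})^{1/2}+E_{m-1}.
\end{equation}
If $r>t$, the trace inequality on the segments in (G2) gives
\[
\int_\Gamma\zeta^{2m-1}e_{m-1}\lesssim\int_\Omega\Big(r^{-2}\zeta^{2m-2}e_{m-1}+\zeta^{2m-1}(e_me_{m-1})^{1/2}\Big),
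\]
which implies \eqref{trace}. If $r=t$, then $D\cap B_r$ lies in the shells. We integrate the $s$-derivative of $\zeta^{2m-1}(|\p^lu|^2+|\p^{l-1}q|^2)$, $1\le l\le m$, and use \eqref{pointwise} and \eqref{cauchy}. This gives \eqref{trace} with the bounded factor $t(k_s^{-1}+k_s)=\gamma+\alpha$.

We start the induction at $m=3$, since $E_0^-$ and $E_1^-$ need not be $O(U)$. Let
\[
Y=U+E_1^++E_2+E_3+T_2'+T_3' .
\]
Call a quantity $X$ \emph{negligible} if $X\lesssim U^\lambda Y^{1-\lambda}$ for some absolute $\lambda\in(0,1]$. If $X$ is negligible, so is $(XY)^{1/2}$. We show that every term of $Y$ is negligible.

\emph{The term $T_2'$.} Put $F=(\p f,g)$ and integrate by parts in $\int_\Gamma\zeta^3|\p F|^2$. By \eqref{cauchy},
\[
T_2'\lesssim T_1'+(T_1'T_2')^{1/2}+(T_1'T_3')^{1/2}\lesssim(UY)^{1/2}.
\]

\emph{The terms $E_1^+$ and $E_2^+$.} By harmonicity, $|\nabla^{j+1}u|^2\lesssim\sum_{i<d}|\p_{x_i}\nabla^ju|^2$ for $j\ge1$. Integrate by parts in $x_i$ in $r^{2j}\int_\Omega\zeta^{2j}|\p_{x_i}\nabla^ju|^2$. By (G1) the boundary term is $O((T_j'T_{j+1}')^{1/2})$. Therefore
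\[
E_j^+\lesssim E_{j-1}^++(E_{j-1}^+E_{j+1}^+)^{1/2}+(T_j'T_{j+1}')^{1/2}.
\]
Taking $j=1$ and then $j=2$ shows that both terms are negligible.

\emph{The term $E_2^-$.} Apply Lemma \ref{decomp} in each inclusion meeting $B_r$. For $m\ge2$ and $|y|\le4r$ we have $N_m(u-w_0;y)\lesssim\sum_i\rho_i^{1-m}\lesssim r^{1-m}$. So the quantity $E_m^-$ formed with $u-w_0$ is $O(U)$ for $m\ge2$. Let $a_m$ be the same quantity formed with $w_0$. Then $a_0\lesssim U$ and $a_3\lesssim Y$. Integration by parts in $y$ gives
\begin{equation}\label{interp}
a_j\lesssim(a_{j-1}a_{j+1})^{1/2}+a_{j-1}\qquad(j=1,2).
\end{equation}
Hence $E_2^-\lesssim a_2+U\lesssim U^{1/3}Y^{2/3}$.

Now $T_3'$ is negligible by \eqref{trace}, and then $E_3$ is negligible by \eqref{key}. Thus $Y\lesssim U^\lambda Y^{1-\lambda}$, that is, $Y\lesssim U$. By \eqref{key}, \eqref{trace} and induction, $E_m+T_m'\lesssim U$ for all $m\ge2$.

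Sobolev's inequality on $\Gamma$ gives $|\nabla^lu|\le Cr^{1-l}$ on $\Gamma\cap B_{r/3}$. The function $(|\nabla^lu|-Cr^{1-l})_+$, extended by zero to $D$, is subharmonic in $B_{r/3}$. The mean value inequality and $E_{l-1}^+\lesssim U$ then give \eqref{smooth}.

Finally, $a_m\lesssim U$ for all $m$, where we use \eqref{interp} for $m=1$. By Sobolev's inequality in $y$, this bounds the part $s<r/8$ of $N_l(w_0;0)$ by $Cr^{1-l}$. The part $s>r/8$ is covered by the version of \eqref{tang} without boundary condition.
\end{proof}

\subsection{Estimates in the shell and the core}

In the shell we have to bound the tangential gradient $p=\p u$ and the normal flux $q$. In case (L) we call $p$ the \emph{principal} component and $q$ the \emph{secondary} one. In case (H) the roles are reversed. Let $S\le1$ be the maximum size of the principal component on $\Gamma$. That is, $S=\max|\nabla_Sf|$ in case (L) and $S=\max|g|$ in case (H).

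We test the principal component with a scalar function $Z$ defined on a whole shell. In case (H), let $Z=q$ or $Z=-q$. In case (L), let $Z=Vu$, where $V=V^i(y)\p_i$ is the tangential part on $\Gamma$ of a constant unit vector, extended independently of $s$. In both cases $Z\le S$ on $\Gamma$.

\begin{lemm}\label{shell}
Let $L=|\log t|$.
\begin{itemize}
\item[\rm(a)] In the cores, $\min\{k_c,1\}|\nabla u|\lesssim M^{1/3}$.
\item[\rm(b)] In the shells, $|p|+|q|\lesssim1$, $|\p_s^2Z|\lesssim t^{-2}$, and
\begin{equation}\label{barrier}
Z\le S(1-s/t)+C(M^{1/3}+tL).
\end{equation}
\item[\rm(c)] The secondary component at $x_0\in\Gamma$ tends to zero as $t+M+r(x_0)\to0$.
\end{itemize}
\end{lemm}

\begin{proof}
We work on the normal line $y=0$ through an arbitrary $x_0\in\Gamma$. On this line \eqref{pieces} holds for all $i\ge0$.

(a) In the core, the equation expresses higher $s$-derivatives through those in $N_l$. Hence $k_c\int_t^a|\p_s^l\nabla w_i|^2\df s\lesssim\rho_i^{2-2l}$. Sobolev's inequality on intervals of length $\rho_i/4$ gives $k_c^{1/2}|\p_s^l\nabla w_i|\lesssim\rho_i^{1/2-l}$. For $t<s\le a/2$ and $\ell\le a/2$ we get
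\[
k_c^{1/2}|\nabla u(0,s)-\nabla u(0,s+\ell)|\lesssim\sum_i\min\{\rho_i^{1/2},\ell\rho_i^{-1/2}\}\lesssim\ell^{1/2}.
\]
Interior estimates give $|\nabla u(0,s+\ell)|\lesssim M/\ell$, and we take $\ell=aM^{2/3}/2$. Deeper in the core, interior estimates suffice.

(b) For any solution, \eqref{pointwise} and the Cauchy--Schwarz inequality give the following bounds over $0<s<t$:
\begin{equation}\label{oscmean}
\begin{aligned}
\osc\p^lp&\lesssim\gamma^{1/2}N_{l+1},&\qquad\mean|\p^lp|&\lesssim\alpha^{-1/2}N_l,\\
\osc\p^lq&\lesssim\alpha^{1/2}N_{l+1},&\mean|\p^lq|&\lesssim\gamma^{-1/2}N_l .
\end{aligned}
\end{equation}
Summing \eqref{pieces}, we have for $u$ the bounds $N_0\lesssim1$, $N_1\lesssim L$, and $N_l\lesssim t^{1-l}$ for $l\ge2$. So the secondary component is $O(1)$, its first $y$-derivatives are $O(L)$, and its oscillation is $O(tL)$. For the principal component we combine the oscillation bound with the values at $s=0$ given by \eqref{smooth}. Its $y$-derivatives of orders $0,1,2$ are $O(L)$, $O(t^{-1})$, $O(t^{-2})$, respectively.

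In the shell $\Delta u=0$, where $\Delta=\p_s^2+(\p_s\log J)\p_s+\Delta_G$. Commuting $\Delta$ with $V$ or with $\p_s$, and using \eqref{eq}, we find
\[
|\Delta Z|+|\p_sZ|\lesssim\begin{cases}|p|+|\p p|+k_s^{-1}(|q|+|\p q|)&\text{in case (L)},\\ k_s(|p|+|\p p|)+|q|&\text{in case (H)}.\end{cases}
\]
Both expressions are $O(L/t)$. Since $|\Delta_GZ|\lesssim t^{-2}$, it follows that $|\p_s^2Z|\lesssim t^{-2}$.

At $s=t$ we have $|Z|\lesssim M^{1/3}$ by (a), because $k_c\gtrsim1$ in case (L) and $k_c\lesssim1$ in case (H). Also $|\Delta(s/t)|\lesssim1/t$ and $\Delta(s(t-s))\le-1$. The maximum principle in the shell therefore gives
\[
Z\le S(1-s/t)+CM^{1/3}+CLs(t-s)/t .
\]
This proves \eqref{barrier}. Since the unit vector or the sign in $Z$ is arbitrary, the principal component is $O(1)$.

(c) The oscillation is $O(tL)$, so it suffices to consider the mean over $0<s<t$, which we denote by a bar. In case (L), $|\bar q|=\gamma^{-1}|u(0,t)-u(0,0)|\lesssim M$.

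In case (H), fix $i<n$ and let $\langle\cdot\rangle$ be the average against a smooth probability density of scale $\rho_i$ supported in $|y|<\rho_i$. Integration by parts gives $|\langle\p\bar u\rangle|\lesssim M/\rho_i$. Let $u_i=w_0+\dots+w_i$. By \eqref{oscmean}, \eqref{pieces} and $\Ec(u_i)\lesssim\rho_i^{d+1}$,
\[
|\p\bar u_i(0)|+|\langle\p\bar u_i\rangle|\lesssim\rho_i,\qquad|\p\bar w_j(0)-\langle\p\bar w_j\rangle|\lesssim\rho_i\quad(j>i).
\]
Thus $|\p\bar u(0)|\lesssim\rho_i|\log\rho_i|+M/\rho_i$. Choose $\rho_i\simeq r+M^{1/2}$.
\end{proof}

\subsection{Gradient estimate of the solution}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{middle} we only need to consider (L) and (H). By Lemma \ref{shell}, the normalization \eqref{norm} implies $\min\{\sigma,1\}|\nabla u|\lesssim1$ in $\Nc_1$. So it remains to show that $\max_\Gamma|\nabla u|_+|\lesssim M$ for small $t$.

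Suppose not. Then there is a sequence of configurations, parameters and solutions, all in case (L) or all in case (H), with
\[
t\to0,\qquad M\to0,\qquad\max_\Gamma\big|\nabla u|_+\big|=1 .
\]

\emph{Step 1: the maximum point.} Consider points $x_0\in\Gamma$ for which $r(x_0)$ stays away from zero. Then $\Omega$ contains a tangent ball at $x_0$ of fixed radius, on which $u\to0$ and $\nabla^2u$ is bounded by \eqref{smooth}. Hence $\nabla u(x_0)\to0$. Together with Lemma \ref{shell}(c), this shows that the secondary component tends to zero uniformly on $\Gamma$. Therefore $S\to1$. From now on $x_0$ is a point where $S$ is attained. By the same observation, $r=r(x_0)\to0$.

Let $x\in\Gamma$ be points where $Z(x)\to1$. For fixed $\lambda\in(0,1)$, Taylor's formula at $s=\lambda t$ and Lemma \ref{shell}(b) give $\lambda t\,\p_sZ(x)-C\lambda^2\le-\lambda+o(1)$. Since $\lambda$ is arbitrary,
\begin{equation}\label{hopf}
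t\,\p_sZ(x)\le-1+o(1).
\end{equation}

\emph{Step 2: relations across the gap.} We use the graphs $\varphi_1,\varphi_2$ at $x_0=0$. Let $f_j(x')$ and $g_j(x')$ be the values of $f$ and $g$ at $(x',\varphi_j(x'))$. Derivatives of these functions are taken in $x'$. Write $F=\Oc(r^i)$ if the derivatives of $F$ of order $l\le2$ at $x'=0$ are $O(r^{i-l})$. Then $b=\Oc(r^2)$ and $\nabla\varphi_j=\Oc(r)$. By \eqref{smooth}, $(\nabla^lu)(x',\varphi_1+zb)=\Oc(r^{1-l})$ uniformly for $0\le z\le1$. On the respective graphs,
\[
g_1=\p_du-\nabla\varphi_1\cdot\nabla_{x'}u+\Oc(r^2),\qquad g_2=-\p_du+\nabla\varphi_2\cdot\nabla_{x'}u+\Oc(r^2).
\]
Also $\nabla_{x'}u=\nabla f_1+\Oc(r)$ on both graphs, and $-\p_d^2u=\Delta_{x'}u=\Delta f_1+\Oc(1)$ on the first. Taylor's formula in $x_d$ now gives
\begin{equation}\label{gap}
g_1+g_2=\nabla\cdot(b\nabla f_1)+\Oc(r^2),\qquad f_2-f_1=bg_1+\Oc(r^3).
\end{equation}

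On neighborhoods shrinking to $0$ both graphs have slope $o(1)$. So $\nabla^2b\le(2\kappa+o(1))I$ and $\Delta b\le2\Hc+o(1)$ there. Since $b>0$ at the point $-\nabla b(0)/(2\kappa)$, Taylor's formula yields the Glaeser type inequality
\begin{equation}\label{glaeser}
|\nabla b(0)|^2\le(4\kappa+o(1))\,b(0).
\end{equation}
The metrics of the two graphs in the variable $x'$ are $I+\Oc(r^2)$. Below, everything is evaluated at $x'=0$.

\emph{Step 3: case (L).} Rotate so that $\nabla f_1=Se_1$, and let $V$ be the tangential part of $e_1$ on each of the two inclusions. Over $x'=0$ we have $V=\p_1+O(r^2)$, and $\nabla f_2=\nabla f_1+O(r)$ by \eqref{gap}. So $Z\to1$ at both points. Since $t\p_sZ=-\gamma Vg$ on $\Gamma$ and $|\nabla g_j|\lesssim1/r$, \eqref{hopf} gives
\begin{equation}\label{lowerL}
\p_1(g_1+g_2)\ge2/\gamma-o(1).
\end{equation}

On the other hand, $|\nabla_Sf|^2$ has a maximum at $x_0$. This gives
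\[
\nabla\p_1f_1=0,\qquad S\,\Delta\p_1f_1+|\nabla^2f_1|^2\le C .
\]
The first identity implies $|\Delta f_1|\le\sqrt{d-2}\,|\nabla^2f_1|$. Differentiating \eqref{gap} and using \eqref{glaeser}, we obtain
\begin{align*}
\p_1(g_1+g_2)&=b\,\Delta\p_1f_1+\p_1b\,\Delta f_1+S\,\p_1^2b+O(r)\\
&\le-b|\nabla^2f_1|^2+\sqrt{d-2}\,|\nabla b|\,|\nabla^2f_1|+2\kappa+o(1)\\
&\le\frac{(d-2)|\nabla b|^2}{4b}+2\kappa+o(1)\le d\kappa+o(1).
\end{align*}
This contradicts \eqref{lowerL}, because $2/\gamma\ge d\kappa/\theta$.

\emph{Step 4: case (H).} Replacing $u$ by $-u$ if necessary, we have $g_1=S$. Then $g_2\to-1$ by \eqref{gap}. Since $q=-g$ on $\Gamma$, we take $Z=-q$ in the first shell and $Z=q$ in the second. By \eqref{eq}, $t\p_sq=-\alpha\Delta_Sf+O(t)$ on $\Gamma$, and $\Delta_Sf=\Delta f_j+O(r)$ at the two points. Hence \eqref{hopf} gives $\alpha\Delta f_1\le-1+o(1)$ and $\alpha\Delta f_2\ge1-o(1)$.

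As $g_1$ has a maximum at $0$, we have $\nabla g_1=0$ and $\Delta g_1\le0$. So \eqref{gap} yields
\[
2/\alpha-o(1)\le\Delta(f_2-f_1)=b\,\Delta g_1+S\,\Delta b+O(r)\le2\Hc+o(1).
\]
This contradicts $1/\alpha\ge\Hc/\theta$, and the proof is complete.
\end{proof}

\section{Proofs of Corollary \ref{cor} and Theorem \ref{sharp}}\label{sec3}

\subsection{The limit of thin shells}

Let $D\subset B_{R_*}$, where the ball is centered at the origin. Let $\chi$ be smooth, equal to $0$ in $B_{R_*+1}$ and to $1$ outside $B_{R_*+2}$. The function $F=\Delta(\chi h)$ is supported in an annulus in $\Omega$ and has integral zero. If $u$ solves \eqref{CS} and $w=u-\chi h$, then Poincar\'e's inequality in the annulus gives
\begin{equation}\label{energy}
\int_{\Rbb^d}\sigma|\nabla w|^2=\int Fw\le C\|\nabla w\|_{L^2(\Omega)} .
\end{equation}
So the energy is bounded. Outside $B_{R_*+2}$ the function $w$ is harmonic and has mean zero on spheres, so it is bounded on $\p B_{R_*+3}$. By the maximum principle, $|u|\le C$ in $B_{R_*+3}$. These constants depend only on $h$ and $R_*$.

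The next lemma is classical \cite{BCF,PS}. We recall the argument.

\begin{lemm}\label{limit}
Fix a configuration. Let $u_t$ solve \eqref{CS}, either with $k_s=t/\gamma$ and $k_c=\min\{k,1/t\}$, $k\in(0,\infty]$, or with $k_s=\alpha/t$ and $k_c=\max\{k,t\}$, $k\in[0,\infty)$. As $t\to0$, $u_t$ converges in $C^1_{\rm loc}(\Omega)$ to the solution of \eqref{LC} or \eqref{HC}, respectively.
\end{lemm}

\begin{proof}
By \eqref{energy}, a subsequence converges weakly in $H^1$ on bounded parts of $\Omega$. If $k>0$ it also does so in the cores, which we identify with $D$ by maps tending to the identity. The traces converge in $L^2$. If $k=\infty$, the limit is constant in each core, and we use test functions with the same property. If $k=0$, the cores contribute $O(k_c^{1/2})$ to the weak formulation.

In the first case, take a test function $\psi$ smooth on either side of $\Gamma$, and interpolate it linearly in $s$ across the shell. The shell contributes $\gamma^{-1}\int_\Gamma(u|_+-u|_-)(\psi|_+-\psi|_-)+o(1)$. In the second case, the mean of $u_t$ across the shell is bounded in $H^1(\Gamma)$, and differs from both traces by $O(t)$ in $L^2$. If $\psi$ is made independent of $s$ in the shell, the shell contributes $\alpha\int_\Gamma\nabla_Su\cdot\nabla_S\psi+o(1)$.

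So the limit satisfies the weak form of \eqref{LC} or \eqref{HC}, whose solution is unique by the energy identity. Convergence in $C^1_{\rm loc}(\Omega)$ follows from harmonicity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (i), Theorem \ref{main} and the bound on $|u|$ give a bound for $\nabla(u-h)|_+$ on $\Gamma$. The maximum principle extends it to $\Omega$. In cases (ii) and (iii), the parameters of Lemma \ref{limit} satisfy \eqref{window} and \eqref{corecond} for small $t$, with fixed $\theta$ and $K$. We apply (i) and let $t\to0$.
\end{proof}

By Lemma \ref{limit}, the last assertion of Theorem \ref{sharp} follows from the first, which we prove next. By scaling we take $R=1$. Near the origin the spheres are $x_d=\pm\varphi(x')$, where
\[
\varphi=\varrho^2/2+O(|x'|^4),\qquad\varrho=(\Ge+|x'|^2)^{1/2}.
\]
For $0<\beta<2$, a direct computation in the variable $x'$ gives
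\begin{equation}\label{powers}
\Delta\varrho^\beta\ge\beta(\beta+d-3)\varrho^{\beta-2},\qquad\nabla\cdot(\varrho^2\nabla\varrho^\beta)\ge\beta(\beta+d-1)\varrho^\beta-\beta^2\Ge^{\beta/2}.
\end{equation}

\subsection{Blow-up for the low conductivity type}

Since $\gamma d>2$, we can fix $\beta\in(0,1)$ with $\gamma\beta(\beta+d-1)>2$. We choose a loading that acts like a ring of sources of small radius $\rho$ inside the gap. In this subsection constants are independent of $\rho$ and $\Ge$, and $o(1)$ refers to $\Ge\to0$ with $\rho$ fixed. We write $\omega$ for any nonnegative quantity with $\lim_{\rho\to0}\limsup_{\Ge\to0}\omega=0$.

Put $v=u-h$ in $\Omega$ and $v=u-h/k$ in $D$. Then $g:=\p_\nu v|_+=k\p_\nu v|_-$, with the usual interpretation if $k=\infty$, and
\begin{equation}\label{robin}
v|_+-\gamma g=\Psi:=v|_-+\Xi,\qquad\Xi=\gamma\p_\nu h-(1-1/k)h .
\end{equation}

\emph{Step 1: choice of $h$.} Take $\mu\in C_c^\infty(\{1<|x'|<4\})$ with $\mu\ge0$, and $\mu=1$ for $2\le|x'|\le3$. Let $\Theta$ be the single layer potential on $\{x_d=0\}$ with $\gamma\p_d\Theta(x',\pm0)=\mp\mu(x')$, plus a constant such that $\Theta(0)=0$. It is even in $x_d$ and smooth up to the plane from each side. For $|x|\ge5$,
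\[
|\Theta|\lesssim\log|x|,\qquad|\nabla\Theta|\lesssim|x|^{-1},\qquad|\p_d\Theta|\lesssim|x_d|\,|x|^{-2}.
\]
The function $\rho\Theta(x/\rho)$ is harmonic near the two closed touching balls ($\Ge=0$).

By Walsh's theorem \cite{Gar}, a function harmonic near a compact set with connected complement is a uniform limit there of harmonic polynomials. We apply it to two slightly larger balls and symmetrize. This gives a harmonic polynomial $h$, even in $x_d$, within $\rho$ of $\rho\Theta(x/\rho)$ in the $C^2$ norm on the touching balls.

On the touching spheres $|x_d|=|x|^2/2$, and the horizontal part of $\nu$ is $x'$. Therefore $\Xi(0)=O(\rho)$, and
\begin{equation}\label{Xi}
\begin{aligned}
\Xi-\Xi(0)&=\mu(x'/\rho)+O(|x'|)&&\text{for }|x|\le5\rho,\\
\Xi&=O(\rho|\log\rho|)&&\text{for }|x|\ge5\rho .
\end{aligned}
\end{equation}
Separating the balls by $\Ge$ changes $\Xi$ by $o(1)$. In particular $\|\Xi\|_\infty\lesssim1$, $\|\Xi\|_{L^2(\Gamma)}\le\omega$ and $\Xi\ge-\omega$.

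\emph{Step 2: the potential in the balls.} Green's formula and \eqref{robin} give
\[
\int_\Omega|\nabla v|^2+k\int_D|\nabla v|^2+\gamma\int_\Gamma g^2=-\int_\Gamma g\,\Xi ,
\]
where the second term is absent if $k=\infty$. So each term on the left is at most $\omega$. The function $v$ has mean zero on large spheres. By the Poincar\'e and trace inequalities away from the gap, its $L^2$ norm on the two outer hemispheres is at most $\omega$. Then \eqref{robin} and Poincar\'e's inequality in the balls give $\|v\|_{L^2(D)}\le\omega$.

By the maximum principle for \eqref{robin},
\[
\min\{0,\min\Psi\}\le v\le\max\{0,\max\Psi\}\quad\text{in }\Omega .
\]
Hence $\|g\|_\infty\lesssim\|v\|_{L^\infty(D)}+1$. The H\"older estimate for the Neumann problem in a ball gives $\|v\|_{C^\beta(D)}\lesssim\|v\|_{L^\infty(D)}+1$. Interpolating $L^\infty$ between $L^2$ and $C^\beta$, we get $\|v\|_{C^\beta(D)}\lesssim1$ and $\|v\|_{L^\infty(D)}\le\omega$.

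Let $\Psi_0$ be the common value of $\Psi$ at $\pm(\Ge/2)e_d$. We have shown that $v-\Psi_0\ge-\omega$ in $\Omega$, and by \eqref{Xi},
\begin{equation}\label{Psi}
\Psi-\Psi_0\ge\mu(x'/\rho)-C\varrho^\beta-o(1)\quad\text{on }x_d=\pm\varphi,\ |x'|\le3\rho .
\end{equation}

\emph{Step 3: a subsolution.} Let $\chi_1(x')$ be smooth, equal to $0$ for $|x'|\le2$ and to $1$ for $|x'|=3$. For a small fixed $\eta>0$ put
\[
z=(\varrho/\rho)^\beta-4\chi_1(x'/\rho),\qquad W=z-\frac{x_d^2}2\big(\Delta z-\eta\rho^{-\beta}\varrho^{\beta-2}\big).
\]
We consider the part $|x'|<3\rho$ of the gap, with $\rho$ small and $\Ge\le\rho^2$. There $\Delta W=\rho^{-\beta}\varrho^{\beta-2}(\eta+O(\varrho^2))\ge0$, and $W\le-1/2$ on $|x'|=3\rho$. On $x_d=\pm\varphi$, \eqref{powers} and the choice of $\beta$ give
\begin{align*}
W-\gamma\p_\nu W&=z-\frac\gamma2\nabla\cdot(\varrho^2\nabla z)+\Big(\frac{\gamma\eta}2+O(\varrho^2)\Big)(\varrho/\rho)^\beta\\
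&\le-c(\varrho/\rho)^\beta+C_1\mu(x'/\rho)+o(1).
\end{align*}

Now fix $\rho$ so small that $c\rho^{-\beta}/C_1$ exceeds the constant in \eqref{Psi}, and that $\omega<1/(2C_1)$ for small $\Ge$. This fixes $h$. The comparison principle for the Robin problem yields
\begin{equation}\label{lowerv}
v(x',0)-\Psi_0\ge C_1^{-1}(|x'|/\rho)^\beta-o(1)\qquad(|x'|<2\rho).
\end{equation}

Suppose that $|\nabla v|\le C_2$ in $\Omega$ along a sequence $\Ge\to0$. The divergence theorem in the part $|x'|<\sqrt\Ge$ of the gap shows that the mean of $g$ over its two caps is $O(C_2\sqrt\Ge)$. Averaging \eqref{robin} over these caps gives $v(0)=\Psi_0+o(1)$. Then \eqref{lowerv} implies $(|x'|/\rho)^\beta\le C_1C_2|x'|$ for all small $x'$. This is impossible since $\beta<1$.

\subsection{Blow-up for the high conductivity type}

Take $h=x_d$. Since $\alpha(d-1)>1$, there are $\beta\in(1,2)$ and $\eta\in(0,1)$ with
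\begin{equation}\label{betaH}
\alpha\beta(\beta+d-3)>2(1+\eta).
\end{equation}
The solution is odd in $x_d$ and depends on $x'$ only through $|x'|$. By the weak maximum principle, $u\ge0$ for $x_d>0$. Suppose that $\nabla(u-h)$ is bounded in $\Omega$ along a sequence $\Ge\to0$.

The traces on the spheres are then uniformly Lipschitz. So a subsequence converges locally uniformly to a continuous function $u_0$ which, away from the origin, is a weak solution of \eqref{HC} for the touching balls. Since $u_0-x_d\to0$ at infinity, $u_0>0$ in the upper half of the matrix.

The function $u_0$ cannot vanish on an open piece of the upper sphere. Otherwise Hopf's lemma would give $\p_\nu u_0|_+>0\ge k\p_\nu u_0|_-$ there, contrary to \eqref{HC}. Hence $u_0>0$ in the upper ball, and there are arbitrarily small $\rho$ such that $u_0>0$ on $\{x_d=\varphi,\ |x'|=\rho\}$. Fix such a $\rho$, and let $\mathcal C=\{|x'|<\rho,\ 0<x_d<\rho\}$. Using also Hopf's lemma on $\{x_d=0\}$, we find that $u\ge cx_d$ on $\p\mathcal C$ for all small $\Ge$ in the subsequence.

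In $\mathcal C$ define $W=\varrho^\beta$ in the ball, and
\[
W=\varrho^\beta\big((1-\eta)x_d/\varphi+\eta x_d^2/\varphi^2\big)\quad\text{in the gap.}
\]
For small $\rho$ and $\Ge$, $W$ is subharmonic in both parts. In the ball this follows from \eqref{powers}. In the gap, $\p_d^2W\gtrsim\varrho^{\beta-4}$ dominates $\Delta_{x'}W=O(\varrho^{\beta-2})$. On the sphere, by \eqref{powers} and \eqref{betaH},
\[
k\p_\nu W|_--\p_\nu W|_+-\alpha\Delta_SW\le\big(2(1+\eta)-\alpha\beta(\beta+d-3)+O(\varrho^2)\big)\varrho^{\beta-2}\le0 .
\]

So $W$ is a subsolution, and $c'W\le u$ on $\p\mathcal C$ for some $c'>0$ independent of $\Ge$. Testing with $(c'W-u)_+$ gives $u\ge c'W$ in the gap. In particular $u((\Ge/2)e_d)\ge c'\Ge^{\beta/2}$. But $u(0)=0$, so the gradient bound gives $u((\Ge/2)e_d)=O(\Ge)$. This contradicts $\beta<2$, and completes the proof of Theorem \ref{sharp}. \qed

\section{Proof of Theorem \ref{dyn}}\label{sec4}

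For a fixed configuration, the jump $v$ determines $u$. The flux is $g=g_0-\mathcal Pv$, where $g_0$ is smooth and $\mathcal P$ is a nonnegative self-adjoint elliptic pseudodifferential operator of order one on $\Gamma$. So \eqref{CM} has a unique solution, and $v$ is smooth on $\Gamma\times[0,\infty)$. We derive bounds that do not depend on the configuration or on $\gamma$.

Let $\sigma=k$ in $D$, let $w=u-\chi h$ as in \eqref{energy}, and put $\Ec=\int_{\Omega\cup D}\sigma|\nabla w|^2$. Green's formula gives $\Ec=-\int_\Gamma vg+\int Fw$, and hence
\begin{equation}\label{zero}
\Ec+2\int_\Gamma vg\le C .
\end{equation}

Fix $m\ge1$. Cover $\Gamma$ by a bounded number of balls $B_{a/4}(x_i)$ with $x_i\in\Gamma$, and apply Lemma \ref{garding} with $r=a$ at each $x_i$. Let $Q$ be the sum of the forms $Q_m$, and put $X_m=\|\nabla u\|_{H^m(D)}^2$.

Green's formula for $|\nabla^lu|^2$, $1\le l<m$, in $\Omega\cap B_{R_*+1/2}$ shows that $E_{m-1}^+\lesssim\int_\Gamma e_{m-1}+\Ec$. So \eqref{out} and \eqref{cauchy} give
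\[
Q(f_+,g)\lesssim\|\nabla_Sf_+\|_{H^{m-1}(\Gamma)}^2+\|g\|_{H^{m-1}(\Gamma)}^2+\Ec .
\]
Since $u$ is harmonic in $D$, $X_m$ is controlled by $\Ec$ and the sum of the $E_m^-$. So \eqref{in} gives
\[
cX_m-Q(f_-,g)\lesssim X_{m-1}+\Ec .
\]
For every $\vartheta>0$, the trace and interpolation inequalities in each $D_j$ give
\[
\|\nabla_Sf_-\|_{H^{m-1}(\Gamma)}^2+\|g\|_{H^{m-1}(\Gamma)}^2+X_{m-1}\le\vartheta X_m+C_\vartheta\Ec .
\]
Since $f_+=f_-+v$, these three inequalities imply $Q(v,g)+cX_m\lesssim\|v\|_{H^m(\Gamma)}^2+\Ec$. Adding a large multiple of \eqref{zero}, we obtain
\begin{equation}\label{accretive}
\langle v,g\rangle+cX_m\lesssim\langle v,v\rangle+1,\qquad\text{where }\ \langle v,g\rangle=Q(v,g)+C\int_\Gamma vg .
\end{equation}
This inner product is uniformly equivalent to that of $H^m(\Gamma)$.

By \eqref{CM}, $\frac12\p_\tau\langle v,v\rangle\le\langle v,g\rangle$. So \eqref{accretive} and Gronwall's inequality give $\|v\|_{H^m(\Gamma)}\le Ce^{C\tau}$ for every $m$. One integration by parts gives
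\[
|\langle v,g\rangle|\lesssim\|v\|_{H^{m+1}}\|g\|_{H^{m-1}}\lesssim\|v\|_{H^{m+1}}X_m^{1/2},
\]
so \eqref{accretive} also yields $X_m\le Ce^{C\tau}$. For large $m$, Sobolev's inequality and \eqref{cauchy} bound $\nabla^lu$ in $D$ and $\nabla^lu|_+$ on $\Gamma$. The maximum principle for $\nabla^l(u-h)$ in $\Omega$ completes the proof. \qed

\section*{Discussion}\addcontentsline{toc}{section}{\protect\numberline{}Discussion}

A thin membrane keeps the stress finite, however the inclusions are arranged, as long as its resistance and its surface conductance lie below explicit multiples of the radius of curvature. For two balls these multiples cannot be increased. A capacitive interface keeps the stress finite on bounded time intervals for every resistance. The bound in Theorem \ref{dyn} cannot be uniform in time in general: for $\gamma<\infty$ the solution tends to that of \eqref{LC}, to which Theorem \ref{sharp} applies.

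We have not treated the end points $\theta=1$ of \eqref{window}. For \eqref{LC} in two dimensions, a logarithmic blow-up can occur there \cite{DYZ2}. The constants are sharp among all shapes with a given curvature bound, but a particular shape may tolerate a wider range. It would be interesting to find the blow-up rate outside the range as a function of both $\Ge$ and $t$, and to extend Lemma \ref{garding} to linear elasticity.

\end{document}
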